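# A short proof of the classification of $\mathfrak{osp}(2|2)$- and $\mathfrak{pe}(2)$-invariant Gordan–Rankin–Cohen brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouarroudj, Leites, Lozhechnyk and Shchepochkina state that the $\mathfrak{osp}(2|2)$-invariant bilinear differential operators of each positive order on weighted densities form a 2-dimensional space, for all weights. We find the exact dimension for every order and every weight, using one computation in $\mathbb C^2\otimes\mathbb C^2$ and a two-term recurrence. The statement holds outside an explicit exceptional set, and on that set the dimension is larger. The same computation proves their complete classification for $\mathfrak{pe}(2)$.

## 1. Known and new results

The main theorem of [BLLS] (Theorem 2.9, the classification for $\mathfrak{osp}(2|2)\subset\mathfrak k(1|2)$) asserts that, for all weights, there are exactly two independent invariant brackets of each order $n\ge1$. It is supported there by explicit formulas for generic weights and by direct computation for $n\le6$. Earlier, Omri [Om] found one bracket of each even order for one-parameter densities. The generic dual problem, finding lowest weight vectors in a tensor product of $\mathfrak{sl}(2|1)$-modules, is treated in [DKK, §2.4].

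The second classification in [BLLS, §8], for $\mathfrak{pe}(2)\subset\mathfrak m(1)$, is proved in a long appendix. Its hardest case requires elimination among six families of coefficients, followed by separate analyses of several kinds of resonance.

For $\mathfrak{sl}(2)$, the weights at which the dimension jumps were found by Kobayashi and Pevzner [KP, Theorem 9.1]. Murakami [Mu] notes the Clebsch–Gordan shape of their condition.

### The contact case

We use the conventions of [BLLS]. Brackets are supercommutators, $|\cdot|$ denotes parity, and
$$(P\otimes P')(\varphi,\psi)=(-1)^{|P'||\varphi|}P(\varphi)P'(\psi).$$
The densities $\mathcal F_{\lambda,\nu}$ are the polynomials in an even variable $t$ and odd variables $\xi,\eta$, with the action recalled in §2. Put
$$X=\partial_\xi+\eta\partial_t,\qquad Y=\partial_\eta+\xi\partial_t,\qquad T=XY+YX=2\partial_t .$$
These operators have *orders* $1,1,2$ and *charges* $1,-1,0$. An invariant operator of order $n$ and charge $w$ acts as
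$$\mathcal F_{\lambda_1,\nu_1}\otimes\mathcal F_{\lambda_2,\nu_2}\longrightarrow\mathcal F_{\lambda_1+\lambda_2+n,\ \nu_1+\nu_2-w}\tag{1}$$
and has the parity of $n$. As in [BLLS], all charges are counted together. In order $0$ there is only the multiplication.

**Theorem 1.** *Let $n\ge1$, and put*
$$m_1=-\lambda_1,\qquad m_2=-\lambda_2,\qquad m_3=n-m_1-m_2,\qquad \nu_3=\nu_1+\nu_2 .$$
*The $\mathfrak{osp}(2|2)$-invariant bilinear operators of order $n$ span a space of dimension $\delta+\varepsilon$, where*

- *$\delta=4$ if the $m_i$ are integers and $\max m_i<n/2$;*
- *$\delta=3$ if the $m_i$ are integers, $\max m_i=n/2$, and $\nu_i=0$ whenever $m_i=0$;*
- *$\delta=2$ otherwise.*

*For odd $n$, half of these $\delta$ operators have charge $1$ and half have charge $-1$. For even $n$, they have charge $0$.*

*For $n\ge3$, $\varepsilon=0$. For $n=1,2$, $\varepsilon$ is the number of signs $\pm$ with $\lambda_1\pm\nu_1=\lambda_2\pm\nu_2=0$. Each such sign adds one operator of charge $\pm n$.*

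*When the dimension is $2$, the basis operators can be chosen to be interchanged by the flip $\xi\leftrightarrow\eta$, $\nu_i\mapsto-\nu_i$.*

Thus **the words "for all weights" in [BLLS] need correcting**. The dimension is always at least $2$, but in every positive order it exceeds $2$ at some weights. For example, when all four weights vanish, each of $X\otimes1$, $1\otimes X$, $Y\otimes1$, $1\otimes Y$ is invariant. Theorem 1 proves the printed statement wherever it is true and gives the answer everywhere else.

### The pericontact case

Here the densities are polynomials in an even variable $q$ and odd variables $\xi,\tau$, with the action recalled in §5. Put
$$D=\xi\partial_\tau-\partial_q,\qquad Q=q\partial_\tau+\partial_\xi,\qquad\Theta=\partial_\tau,$$
of orders $1,1,2$. The *type* $v$ of a bilinear monomial is its total number of factors $Q$ and $\Theta$. An invariant operator of order $k$ and type $v$ has target weights
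$$(\lambda_1+\lambda_2-k+v,\ \ \nu_1+\nu_2+k/2-v).\tag{2}$$
Let $\Delta_N$ be the set of lattice points of the triangle with vertices $(0,N)$, $(N,0)$, $(N,N)$.

**Theorem 2.** *The dimension of the space of $\mathfrak{pe}(2)$-invariant bilinear operators of order $k\ge1$ and type $v$ depends on the point $(2\lambda_1,2\lambda_2)$ as follows.*

| Type | Order | Dimension |
|---|---|---|
| $0,4$ | any | $0$ |
| $1$ | $k=2$ | $3$ |
| $1$ | $k\ne2$ | $2$ on $\Delta_{k-1}$; $1$ elsewhere |
| $3$ | $k\le4$ | $0$ |
| $3$ | $k\ge5$ | $2$ at interior points of $\Delta_{k-3}$; $1$ elsewhere |
| $2$ | $k=1,3,4$ | $0,2,3$ respectively |
| $2$ | $k=2$ | $1$ at $(0,0)$; $0$ elsewhere |
| $2$ | $k\ge5$ | $4$ at interior points of $\Delta_{k-2}$; $3$ at its boundary points other than vertices; $2$ elsewhere |

This is the classification of [BLLS, §8], where the absence of exceptional weights for $v=2$, $k=3,4$ was checked only on a grid.

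What is new is the exact statement of Theorem 1 and a common elementary proof of both theorems in all orders. The idea is to keep operators of the same order and charge together in a plane, instead of expanding them in coordinates. The invariance equations then form a chain of blocks of the same shape, of which at most two can degenerate. No result of [BLLS] is used. We do not treat its other results, on $1|n$ with $n\ge3$.

## 2. Reduction to linear algebra

This is the standard reduction to singular vectors, due to Rudakov and Bernstein (see [GLS]), written with invariant derivatives as in [Sh]. We include the argument.

Put $a=(\lambda+\nu)/2$ and $b=(\lambda-\nu)/2$. The action of $\mathfrak{osp}(2|2)$ on $\mathcal F_{\lambda,\nu}$ is generated by three pairs of operators:

- $K_\xi=\xi\partial_t-\partial_\eta$ and $K_\eta=\eta\partial_t-\partial_\xi$, which generate the negative part $\mathfrak g_-$;
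- $2t\partial_t+\xi\partial_\xi+\eta\partial_\eta+\lambda$ and $\eta\partial_\eta-\xi\partial_\xi+\nu$, which span the torus $\mathfrak h$;
- $A=\frac12(tK_\xi+\xi\eta\partial_\eta)+a\xi$ and $B=\frac12(tK_\eta+\eta\xi\partial_\xi)+b\eta$.

We have $X^2=Y^2=0$, and $X,Y$ supercommute with $\mathfrak g_-$. Let $M$ be the algebra they generate. Its basis $T^j,\ T^jX,\ T^jY,\ T^jYX$ is also a basis of all differential operators over the functions. Since $\mathfrak g_-$ kills only constant functions, the $\mathfrak g_-$-invariant bilinear operators are exactly the elements of $M\otimes M$. Invariance under $\mathfrak h$ means that the operator has a definite order and charge, with target (1).

Let $J$ be such an operator, and let $Z=A$ or $B$. Since $[\mathfrak g_-,Z]\subset\mathfrak g_-\oplus\mathfrak h$, the operator $Z\cdot J$ is $\mathfrak g_-$-invariant. Its coefficients are therefore constant and may be computed at the origin.

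From now on, for $P\in M$, write $ZP\in M$ for $[Z,P]$ with its coefficients evaluated at the origin. The terms $a\xi$ and $b\eta$ vanish there, so the Leibniz rule gives
$$Z(P\otimes P')=ZP\otimes P'+(-1)^{|P|}P\otimes ZP',\tag{3}$$
where each factor carries its own weights. **We must solve $AJ=BJ=0$ in $M\otimes M$.**

The commutators
$$[A,T]=-K_\xi=Y-\xi T,\qquad[A,X]=a,\qquad[A,Y]=-\xi Y$$
give
$$\begin{aligned}A(T^j)&=jT^{j-1}Y,&A(T^jX)&=aT^j+jT^{j-1}YX,\\A(T^jY)&=0,&A(T^jYX)&=-aT^jY.\end{aligned}$$
The formulas for $B$ follow by the flip $X\leftrightarrow Y$, $a\leftrightarrow b$.

Put $x_j=T^jX/j!$, $y_j=T^jY/j!$ and $W_0=\mathbb C$. For $j\ge1$, let $W_j$ be the plane with basis $T^{j-1}XY/(j-1)!$, $T^{j-1}YX/(j-1)!$. The formulas become
$$\begin{gathered}Ax_j=\alpha_j,\qquad By_j=\beta_j,\qquad Ay_j=Bx_j=0,\\ Ap=\alpha_j^*(p)\,y_{j-1},\qquad Bp=\beta_j^*(p)\,x_{j-1}\qquad(p\in W_j,\ j\ge1).\end{gathered}\tag{4}$$
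Here $\alpha_0=a$, $\beta_0=b$, and $A,B$ kill $W_0$. For $j\ge1$, the vectors $\alpha_j,\beta_j\in W_j$ and the linear forms $\alpha_j^*,\beta_j^*$ have coordinates
$$\alpha_j=\tfrac1j(a,\,a+j),\quad\beta_j=\tfrac1j(b+j,\,b),\quad\alpha_j^*=(a+j,\,-a),\quad\beta_j^*=(-b,\,b+j).$$
With $m=-\lambda$, they have the following properties for every weight:
$$\begin{gathered}\alpha_j,\ \beta_j,\ \alpha_j^*,\ \beta_j^*\ \text{ are nonzero},\\ \alpha_j^*(\alpha_j)=\beta_j^*(\beta_j)=0,\qquad\alpha_j^*(\beta_j)=\beta_j^*(\alpha_j)=j-m.\end{gathered}\tag{5}$$
In particular, the two vectors are proportional exactly when $j=m$, and the same holds for the two forms. In that case the coordinates give $\beta_j=-\alpha_j$ and $\beta_j^*=\alpha_j^*$.

## 3. Chains

**Lemma.** *Let $I$ be a nonempty finite interval of integers, and let $c,d\in\mathbb C$. Let $E$ and $Z_i$ $(i\in I)$ be finite-dimensional spaces. For consecutive $i-1,i\in I$, suppose given linear maps*
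$$Z_{i-1}\xrightarrow{\ r_{i-1}\ }E\xleftarrow{\ \ell_i\ }Z_i .$$
*Assume that $\ell_i$ is bijective for $i\ne c$, that $r_i$ is bijective for $i\ne d$, and that $(i-d)\ell_i=(i-c)r_i$ whenever both maps are defined. Let $S$ be the space of sequences $\zeta_i\in Z_i$ satisfying $r_{i-1}\zeta_{i-1}=\ell_i\zeta_i$.*

*(a) If $c,d\in I$ and $d<c$, then*
$$\dim S=\dim Z_d+\dim Z_c-\dim(\operatorname{im}r_d+\operatorname{im}\ell_c).$$

*(b) Otherwise $S$ projects isomorphically onto $Z_{i_0}$, where $i_0=d$ if $d\in I$ and $i_0=\max I$ if not.*

*Proof.* A solution extends uniquely one step to the right unless that step lands on $c$. It extends uniquely one step to the left unless that step lands on $d$. In case (b), neither happens when we start from $i_0$.

In case (a), choose $\zeta_d$ and $\zeta_c$. Extend $\zeta_d$ to all indices below $c$, and $\zeta_c$ to all indices above $c$. One equation remains:
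$$\kappa\,r_d\zeta_d=\ell_c\zeta_c,\qquad \kappa=\prod_{d<i<c}\frac{i-d}{i-c}\ne0.\qquad\square$$

In particular, the space $\mathcal R(I)$ of scalar solutions of
$$(i-c)s_i=(i-1-d)s_{i-1}\qquad(i-1,\ i\in I)\tag{6}$$
has dimension $2$ in case (a) and $1$ otherwise. This is the recurrence of the classical Rankin–Cohen brackets; compare [KP] and [BL, §2].

## 4. Proof of Theorem 1

Primes refer to the second tensor factor. Put
$$N=\lfloor n/2\rfloor,\qquad j=N-i,\qquad c=m_1,\qquad d=N-m_2 .$$
The last number in (5) is then $i-c$ for $W_i$ and $d-i$ for $W_j'$. The possible charges are $0,\pm1,\pm2$. By the flip, it suffices to treat $2$, $1$ and $0$.

### Charge 2

The operator $B$ kills $x_g\otimes x_h'$, and $A$ sends it to $\alpha_g\otimes x_h'-x_g\otimes\alpha_h'$. All these terms lie in different summands of $M\otimes M$. So $x_g\otimes x_h'$ can occur in an invariant only if $\alpha_g=\alpha_h'=0$. This leaves exactly $X\otimes X$, when $a_1=a_2=0$.

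### Charge 1

Here $n=2N+1$. If $N=0$, then $J=sX\otimes1+s'\,1\otimes X$, and the only equation is $sa_1+s'a_2=0$. This gives the stated answer.

Let $N\ge1$, and write $J=\sum_i(p_i\otimes x_j'+x_i\otimes p_j')$ with $p_i\in W_i$ and $p_j'\in W_j'$. The equation $AJ=0$ says that, for each $i$,
$$Ap_i=0,\qquad Ap_j'=0,\qquad p_i\otimes\alpha_j'+\alpha_i\otimes p_j'=0.\tag{7}$$
At least one of $i,j$ is positive. By (5), the solutions of (7) are therefore $p_i=s_i\alpha_i$, $p_j'=-s_i\alpha_j'$, with a unique scalar $s_i$. Then
$$BJ=\sum_{i=1}^N\big((i-c)s_i-(i-1-d)s_{i-1}\big)\,x_{i-1}\otimes x_j' .$$
So the invariants form the space $\mathcal R([0,N])$. Its dimension is $2$ if $c,d$ are integers with $0\le d<c\le N$, and $1$ otherwise. These inequalities say exactly that $m_1,m_2,m_3\le N$.

### Charge 0

Here $n=2N$. Write
$$J=\sum_{i=0}^Nz_i+\sum_{i=1}^N\big(U_i\,x_{i-1}\otimes y_j'+V_i\,y_{i-1}\otimes x_j'\big),\qquad z_i\in W_i\otimes W_j'.\tag{8}$$
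We drop the subscripts $i,j$ from the vectors and forms. By (3) and (4), $AJ=BJ=0$ is equivalent to
$$(\alpha^*\otimes1)z_i=V_i\,\alpha',\qquad(\beta^*\otimes1)z_i=U_i\,\beta'\qquad(i>0),\tag{9}$$
$$(1\otimes\alpha'^*)z_i=-U_{i+1}\,\alpha,\qquad(1\otimes\beta'^*)z_i=-V_{i+1}\,\beta\qquad(i<N).\tag{10}$$
For a fixed $i$, let $Z_i$ be the solution space of these equations in the unknowns $z_i$ and the adjacent pairs $(U,V)$. Let $\ell_i$ read off $(U_i,V_i)$, and let $r_i$ read off $(U_{i+1},V_{i+1})$. The invariants form the space $S$ of this chain, with $E=\mathbb C^2$.

**Interior indices, $0<i<N$.** By (5), equations (9) and (10) can be solved for the $U$'s and $V$'s exactly when
$$(\alpha^*\otimes\alpha'^*)z_i=(\beta^*\otimes\beta'^*)z_i=0,$$
and the solution is then unique. These are two nonzero forms on a 4-dimensional space. They are proportional exactly when $i=c=d$, and then $\dim Z_i=3$.

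Otherwise $\dim Z_i=2$, and the independent tensors $\alpha\otimes\beta'$ and $\beta\otimes\alpha'$ form a basis. In this basis,
$$\ell_i=(i-c)\,\mathrm{Id},\qquad r_i=(i-d)\,\mathrm{Id}.\tag{11}$$

**The ends.** For $z_0=1\otimes p$, the equations are
$$\alpha'^*(p)=-a_1U_1,\qquad\beta'^*(p)=-b_1V_1.$$
If $d\ne0$, the two forms are independent, so $r_0$ is bijective. If $d=0$, they are equal, so $r_0$ has a 1-dimensional kernel and image $\{a_1U=b_1V\}$.

Likewise, $\ell_N$ is bijective if $c\ne N$. If $c=N$, it has a 1-dimensional kernel and image $\{b_2U=a_2V\}$.

**The count.** The Lemma now applies. Each $Z_i$ has dimension $2$, except that it has dimension $3$ when $i=c=d$ and one of the following holds:
$$0<i<N;\qquad i=0\ \text{ and }\ \nu_1=0;\qquad i=N\ \text{ and }\ \nu_2=0.$$
This settles case (b).

In case (a) we have $0\le d<c\le N$, so $\lambda_1,\lambda_2\ne0$ and
$$\dim S=4-\dim(\operatorname{im}r_d+\operatorname{im}\ell_c).$$
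The first image is zero for $d>0$ and a line for $d=0$. The second is zero for $c<N$ and a line for $c=N$. When both are lines, they coincide exactly when $a_1a_2-b_1b_2=-N\nu_3/2$ vanishes.

To collect the cases, consider the three gaps
$$N-c=N-m_1,\qquad d=N-m_2,\qquad c-d=N-m_3 .$$
Unless all three are nonnegative integers, the dimension is $2$. If they are, we have found:

- dimension $4$ if no gap is zero;
- dimension $3$ if exactly one gap is zero;
- if two gaps are zero, so that one $m_i$ vanishes, dimension $3$ for $\nu_i=0$ and $2$ otherwise.

This is the stated value of $\delta$.

### The flip

The flip identifies the solution spaces at $(\nu_1,\nu_2)$ and $(-\nu_1,-\nu_2)$, and reverses charges. So the last assertion of the theorem follows by transporting a basis, unless $n$ is even and $\nu_1=\nu_2=0$.

In that case we need the flip to have both eigenvalues $\pm1$ on the plane $S\cong Z_{i_0}$. If $\ell_{i_0}$ or $r_{i_0}$ is bijective, the flip acts as $U\leftrightarrow V$. Otherwise $i_0$ is an end. The flip then acts by $-1$ on the kernel of the end map, since $\beta=-\alpha$ there, and by $+1$ on its image $\{U=V\}$. $\square$

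**Explicit formulas.** The sequence
$$s_i=\prod_{0\le h<i}(h-d)\prod_{i<h\le N}(h-c)$$
solves (6). With $x_{-1}=0$, the proof shows that
$$\sum_{i=0}^N s_i\big(\alpha_i\otimes x_j'-x_i\otimes\alpha_j'\big),\qquad\sum_{i=0}^N s_i\big(\alpha_i\otimes\beta_j'+(i-c)\,x_{i-1}\otimes y_j'\big)$$
are invariant, of orders $2N+1$ and $2N$. For generic weights and positive order, each forms a basis together with its flip.

## 5. Proof of Theorem 2

Now put $m=2\lambda$. The action of $\mathfrak{pe}(2)$ on $\mathcal F_{\lambda,\nu}$ is generated by:

- $K=\partial_q+\xi\partial_\tau$ and $q\partial_\tau-\partial_\xi$, which generate $\mathfrak g_-$;
- $\tau\partial_\tau+q\partial_q-\lambda$ and $\tau\partial_\tau+\xi\partial_\xi-\lambda-2\nu$, which span $\mathfrak h$;
- $A=q\partial_\xi$ and $B=-\tau K+\xi(q\partial_q-m)$.

The operators $D,Q,\Theta$ supercommute with $\mathfrak g_-$, and their only nonzero bracket is $[Q,D]=2\Theta$. The reduction of §2 applies to the algebra $M$ they generate, with target (2). We have
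$$[A,D]=Q,\qquad[A,Q]=[A,\Theta]=0,$$
$$[B,D]=-2\xi D,\qquad[B,Q]=-m,\qquad[B,\Theta]=-K=D-2\xi\Theta .$$
Put
$$x_j=\frac{D^{j+1}}{(j+1)!},\qquad e_j=\frac{D^jQ}{j!},\qquad f_j=\frac{D^{j-1}\Theta}{(j-1)!},\qquad y_j=\frac{D^{j-1}\Theta Q}{(j-1)!},$$
where an expression with a negative power of $D$ is zero. Let $W_j=\langle e_j,f_j\rangle$. The commutators give exactly (4), with
$$\alpha_j=e_j+f_j,\qquad\beta_j=je_j+mf_j,\qquad\alpha_j^*=(1,-1),\qquad\beta_j^*=(-m,j).$$
These satisfy (5) for $j\ge1$. The parities are opposite to those in §2, but the substitution $P\otimes P'\mapsto(-1)^{|P'|}P\otimes P'$ restores the earlier signs in (3).

**So only the ends of the chains change.** There is an extra vector $x_{-1}=1$, killed by $A$ and $B$. Also $\alpha_0=e_0$, $\beta_0=0$ and $Be_0=-m\,x_{-1}$. Finally, $y_0=0$, and $A$ kills both $W_0$ and $W_1$.

As before, put $j=N-i$, $c=m_1$ and $d=N-m_2$, with $N$ specified in each case.

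**Types 0 and 4.** Apply the argument for charge $2$, exchanging $A$ and $B$ for type $4$. It leaves only $1\otimes1$, because $\alpha_j\ne0$ for $j\ge0$ and $\beta_j\ne0$ for $j\ge1$.

**Type 1.** Apply the argument for charge $1$, with $N=k-2$ and $-1\le i\le N+1$. For $i,j\ge0$, equations (7) have the same solutions as before. At each end they ask for an element of $W_{k-1}$ killed by $A$.

If $k\ne2$, such an element is a multiple of $\alpha_{k-1}$. The invariants then form $\mathcal R([-1,k-1])$, and case (a) of the Lemma means $(m_1,m_2)\in\Delta_{k-1}$.

If $k=2$, both end terms are arbitrary, so $\dim\ker A=5$. The operator $B$ maps this kernel onto $\langle D\otimes1,1\otimes D\rangle$, leaving dimension $3$.

**Type 3.** Exchange $A$ and $B$ in the argument for charge $1$, with $N=k-3$. Since $y_0=\beta_0=0$, the terms with $i=0$ or $i=N$ must vanish. The invariants form $\mathcal R([1,N-1])$, which is zero if the interval is empty. Case (a) means that $(m_1,m_2)$ is interior to $\Delta_N$.

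**Type 2.** Put $N=k-2$. In (8), the unknowns $V_1,U_N$ disappear and the unknowns $U_0,V_{N+1}$ appear. The first equation of (9) is imposed for $i\ge2$, and the first equation of (10) for $j\ge2$. The two second equations are imposed for all $0\le i\le N$.

Let $N\ge1$. For $z_0=e_0\otimes p$, the second equations read $-cp=U_0\beta'$ and $\beta'^*(p)=0$. The other end is symmetric. Hence
$$z_0=s\,e_0\otimes\beta',\qquad z_N=s'\,\beta\otimes e_0,$$
and the scalars $s,s'$ determine $U_0,V_{N+1}$. For $N\ge2$, the first equations at the ends add
$$U_1=-ds,\qquad V_N=(N-c)s'.\tag{12}$$

Suppose $N\ge3$. The first equation of (10) at $i=1$ implies $(\alpha^*\otimes\alpha'^*)z_1=0$. We may therefore *define* $V_1$ by the missing first equation of (9), without changing the solution space. Define $U_N$ symmetrically.

The interior blocks are now exactly those of §4. The end blocks are planes, with coordinates $(s,V_1)$ and $(U_N,s')$. By (12),
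$$r_0=\operatorname{diag}(-d,1),\qquad\ell_N=\operatorname{diag}(1,N-c).$$
The count of §4 applies with two simplifications. The end blocks never have dimension $3$, and the two exceptional lines, $U=0$ and $V=0$, never coincide. So the dimension is $4$ in the interior of $\Delta_N$, $3$ on its boundary away from the vertices, and $2$ elsewhere.

It remains to treat $N\le2$.

- If $N=2$, the only other equations are $(\beta^*\otimes1)z_1=U_1\beta'$ and $(1\otimes\beta'^*)z_1=-V_2\beta$. By (5), they are solvable for all $U_1,V_2$, uniquely up to a multiple of $\beta\otimes\beta'$. Together with $s,s'$, this gives dimension $3$.
- If $N=1$, there are no other equations, so the dimension is $2$.
- If $N=0$, the only monomial is $Q\otimes Q$. It is invariant exactly when $m_1=m_2=0$.
- If $N<0$, there are no monomials. $\square$
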